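\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}

\title[Lengths of exceptional collections of line bundles]
{A short proof of Efimov's bound on lengths of exceptional collections of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov showed that, given $c>\frac34,$ infinitely many smooth toric Fano varieties $Y$ of Picard number three carry no exceptional collection of line bundles of length at least $c\rk K_0(Y).$ We give a short self-contained proof. It uses the same varieties, and replaces the original estimates by a pairing argument which yields one closed-form bound for all values of the parameters.
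\end{abstract}

\maketitle

\section{Introduction}

King \cite{Ki} conjectured that on a smooth projective toric variety one can always find a full strong exceptional collection of line bundles. Hille and Perling \cite{HP} found a surface on which this fails, and Micha{\l}ek \cite{Mi} found an infinite family of counterexamples. These varieties are not Fano, so they left open the following form of the conjecture, due to Costa and Mir\'o-Roig. Borisov and Hua \cite{BH} stated it more generally for nef-Fano stacks.

\begin{conj}\label{Fano_conj}
If $Y$ is a smooth toric Fano variety, then some strong exceptional collection of line bundles generates $D^b(Y).$
\end{conj}

Laso\'n and Micha{\l}ek \cite[Section 5]{LM} showed, by matching incompatible line bundles in pairs, that such a collection cannot always be extracted from Bondal's construction. Efimov then refuted Conjecture \ref{Fano_conj} in a quantitative form. Write $l(Y)$ for the largest length of an exceptional collection of line bundles on $Y,$ strong or not.

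\begin{theo}[{\cite[Theorem 1.3]{Ef}}]\label{main}
Let $c>\frac34.$ Then $l(Y)<c\rk K_0(Y)$ for infinitely many smooth toric Fano varieties $Y$ of Picard number three. In particular, infinitely many such varieties have no full exceptional collection of line bundles.
\end{theo}

The purpose of this note is to give a simpler proof. We work with Efimov's varieties $Y_{n,k,a},$ where $n,k\geq2$ and $a\geq 1.$ With $N=n+2a$ we show that
$$l(Y_{n,k,a})\leq (k+2N)\,\frac{3(N+1)^2+1}{4},\qquad\text{whereas}\qquad \rk K_0(Y_{n,k,a})>kNn.$$
This gives Theorem \ref{main}, as well as the two sharper statements \cite[Theorems 6.2 and 6.3]{Ef}; see Corollary \ref{precise}. Efimov also proved that the constant $\frac34$ cannot be lowered \cite[Theorem 1.4]{Ef}. That is a separate result, and we do not treat it.

The varieties, the forbidden regions behind Lemma \ref{ineq}, and the idea of cutting a collection into layers $z=\mathrm{const}$ in $\Pic Y=\Z^3$ all come from \cite{Ef}, although no statement of that paper is assumed. The new part is the count. In \cite{Ef} an auxiliary parameter $\epsilon$ divides the layers into narrow and wide ones. Narrow layers are enclosed in hexagons and estimated by Pick's theorem, wide layers need a second estimate, and a third argument bounds the number of wide layers. We do not control the width of any layer. Instead we cut the collection into rows parallel to the $x$-axis. Pairing the rows of a layer bounds its size by a \emph{linear} function of their number. Thus only the total number of rows matters, and this is handled by reducing their positions modulo a single vector.

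Sections \ref{Gale} and \ref{cohomology} contain the standard facts we need on toric Fano varieties and on cohomology of line bundles. In Section \ref{construction} we construct the varieties and prove the bound. The ground field is $\C.$

\section{Gale duality and toric Fano varieties}
\label{Gale}

Let $E_\rho\in\Z^3$ be vectors indexed by a finite set $X.$ Put $\one=(1,\dots,1)\in\Z^X$ and
$$q:\R^X\to\R^3,\quad q(r)=\sum_{\rho\in X}r_\rho E_\rho,\qquad P=\{r\in\R_{\geq0}^X\mid q(r)=q(\one)\}.$$
The support of $r$ is the set of $\rho$ with $r_\rho\neq0.$ A point of $P$ is a vertex exactly when the vectors $E_\rho$ indexed by its support are linearly independent.

\begin{prop}\label{criterion}
Assume that $P$ is bounded, that the support of each vertex indexes a basis of $\Z^3,$ and that no $\rho$ lies in all these supports. Then there is a smooth toric Fano variety $Y$ of dimension $|X|-3$ whose rays are indexed by $X$ and whose maximal cones are the complements of the supports of the vertices. Moreover $\Pic Y=\Z^3,$ the invariant divisor $D_\rho$ has class $E_\rho,$ and $\rk K_0(Y)$ is the number of vertices of $P.$
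\end{prop}

\begin{proof}
Let $M=\Z^X\cap\Ker q,$ and let $v_\rho\in M^\vee$ be the restrictions of the coordinate functions. The polytope
$$P-\one=\{u\in M_\R\mid v_\rho(u)\geq-1\text{ for all }\rho\}$$
has the origin in its interior. If $T$ is the support of a vertex of $P,$ then the projection $M\to\Z^{X\setminus T}$ is bijective. So at each vertex the $v_\rho$ which take the value $-1$ form a basis of $M^\vee,$ and every $v_\rho$ occurs in such a basis. Hence $P-\one$ is a smooth lattice polytope with one facet for each $\rho.$ Its normal fan defines a smooth projective variety $Y$ on which $\sum D_\rho=-K_Y$ is ample, and $\Pic Y=\Z^X/M=\Z^3$ \cite[2.4.3, 4.1.3, 6.1.10, 8.2.3]{CLS}. Finally, $K_0(Y)$ has the same rank as the Chow group, namely the number of maximal cones \cite[Section 5.2]{Fu}.
\end{proof}

\section{Cohomology of line bundles}
\label{cohomology}

Let $Y$ be as in Proposition \ref{criterion}. For $r\in\Z^X$ put $I(r)=\{\rho\mid r_\rho<0\}.$ For $I\subset X$ let $C_I$ be the simplicial complex of those subsets of $I$ which span a cone of the fan. The cohomology of $L\in\Pic Y$ is given by the standard formula \cite[Theorem 9.1.3]{CLS}
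\begin{equation}\label{Cech}
H^p(Y,L)\cong\bigoplus_{r\in\Z^X,\ q(r)=L}\widetilde H^{p-1}(C_{I(r)},\C).
\end{equation}

Following \cite{ABKW}, we call $L$ \emph{immaculate} if $H^p(Y,L)=0$ for all $p\geq0.$ By Serre duality, $L$ is immaculate if and only if $K_Y-L$ is. A \emph{primitive collection} is a minimal subset of $X$ which does not span a cone. The next statement is the easy half of the method of forbidden sets \cite{BH,LM}.

\begin{lemma}\label{forbidden}
If $I(r)$ is empty, a primitive collection, or the complement of a primitive collection, then $q(r)$ is not immaculate.
\end{lemma}

\begin{proof}
In the first case $q(r)$ is effective. In the second, $C_{I(r)}$ is the boundary of a simplex, and \eqref{Cech} applies. The third case reduces to the second, since $q(-\one-r)=K_Y-q(r)$ and $I(-\one-r)=X\setminus I(r).$
\end{proof}

\section{Construction of varieties and the upper bound}
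\label{construction}

Fix integers $n,k\geq2$ and $a\geq1,$ and put $N=n+2a.$ As in \cite[Section 6]{Ef}, let $X$ be the disjoint union of five sets $X_i,$ $i\in\Z/5,$ with the following sizes and vectors:
$$\begin{array}{c|ccccc}
 &X_0&X_1&X_2&X_3&X_4\\ \hline
\text{size}&N&1&k&n&1\\
E_\rho&(1,0,0)&(0,1,0)&(*,1,1)&(*,0,1)&(1,-1,0)
\end{array}$$
Here $*=-a$ for one \emph{marked} element in each of $X_2$ and $X_3,$ and $*=0$ for the other elements. For $r\in\R^X$ let $s_i$ be the sum of the coordinates in $X_i,$ and let $t$ be the sum of the two marked coordinates. Then
\begin{equation}\label{q}
q(r)=(s_0+s_4-at,\ s_1+s_2-s_4,\ s_2+s_3),\qquad q(\one)=(n+1,\ k,\ k+n).
\end{equation}

\begin{prop}\label{variety}
These vectors define a smooth toric Fano variety $Y=Y_{n,k,a}$ of Picard number three and dimension $N+n+k-1.$ Each $X_i\cup X_{i+1}$ is a primitive collection, and
\begin{equation}\label{rank}
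\rk K_0(Y)=kNn+(N+1)(k+n).
\end{equation}
\end{prop}

\begin{proof}
By a \emph{triple} we mean a set consisting of one element from each of $X_i,$ $X_{i+1},$ $X_{i+3},$ for some $i.$ Each triple indexes a basis of $\Z^3.$ Indeed, for $i=1,3$ two of its vectors form a basis of $\Z^2\times 0$ and the third has last coordinate $1.$ For $i=0,2,4$ one vector is $(1,0,0)$ and the other two form a basis modulo it.

We claim that the supports of the vertices of $P$ are exactly the triples. Put $b=1+at.$ The equation $q(r)=q(\one)$ is equivalent to the following system, which expresses Batyrev's primitive relations \cite{Ba}:
\begin{gather*}
s_2+s_3=k+n,\qquad s_4+s_0=n+b,\qquad s_1+s_2=k+s_4,\\
s_3+s_4=n+s_1,\qquad s_0+s_1=b+s_3.
\end{gather*}
The first three equations show that $P$ is bounded. All five right-hand sides are positive on $P,$ so two cyclically adjacent $s_i$ cannot both vanish. Hence the support of any point of $P$ contains a triple, and the support of a vertex is a triple. Conversely, for the solution $r$ which vanishes outside a given triple, $(s_0,\dots,s_4)$ equals, for $i=0,\dots,4$ respectively,
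\begin{gather*}
(n+b,k,0,k+n,0),\qquad (0,b,k+n,0,n+b),\qquad (n+b,0,k,n,0),\\
(0,k+n+b,0,k+n,n+b),\qquad (b,0,k+n,0,n).
\end{gather*}
In each case $s_2,s_3\geq0,$ so $t\geq0$ and $b>0.$ Thus $r$ is positive on the triple, which proves the claim.

Now Proposition \ref{criterion} applies, and \eqref{rank} is the number $\sum_i|X_i||X_{i+1}||X_{i+3}|$ of triples. The set $X_i\cup X_{i+1}$ meets every triple, but after the removal of any one element it misses some triple. So it is a primitive collection.
\end{proof}

\begin{theo}\label{bound}
For all $n,k\geq2$ and $a\geq1,$
$$l(Y_{n,k,a})\leq (k+2N)\,\frac{3(N+1)^2+1}{4}.$$
\end{theo}

\begin{cor}\label{precise}
1) Fix $c>\frac34$ and $a\geq1.$ If $n$ is large enough, and $k$ is large enough in terms of $n,$ then $l(Y_{n,k,a})<c\rk K_0(Y_{n,k,a}).$

2) If $k\geq263,$ then $l(Y_{16,k,1})<\rk K_0(Y_{16,k,1}).$
\end{cor}

Part 2) is stated in \cite{Ef} for $k\geq386.$ Apart from Serre duality, the proof of Theorem \ref{bound} uses only the following information about $Y.$

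\begin{lemma}\label{ineq}
Let $(x,y,z)\in\Pic Y$ be immaculate.

(i) If $z\geq0,$ then $\min(x,x+y)<-z$ and $\min(x,x+y-z)\geq-N.$

(ii) If $y\geq2$ and $y-z\geq N,$ then $y-z-2N+2\leq x\leq-y.$
\end{lemma}

\begin{proof}
Let $r\in\Z^X$ satisfy $q(r)=(x,y,z).$ By Lemma \ref{forbidden}, the set $I(r)$ can be neither empty nor a union of two or three cyclically consecutive $X_i.$

(i) Choose non-negative integer coordinates on $X_2\cup X_3$ with sum $z,$ and put $\mu=\min(x,x+y-s_2)+at.$ For any coordinates on $X_0,$ we obtain $q(r)=(x,y,z)$ by setting
$$s_4=x+at-s_0,\qquad s_1=x+y-s_2+at-s_0.$$
If $\mu\geq0,$ take $r=0$ on $X_0;$ then $I(r)$ is empty. If $\mu<-N,$ take $r=-1$ on $X_0;$ then $I(r)$ consists of $X_0$ and one or both of the singletons $X_1,X_4.$ Both outcomes are excluded, so $-N\leq\mu<0.$ Placing all of $z$ on the marked element of $X_3$ gives $\min(x,x+y)<-az\leq-z.$ Placing it on an unmarked element of $X_2$ gives the second inequality.

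(ii) Take $s_1=0$ and $s_4=-1.$ Choose non-negative integer coordinates on $X_2$ with sum $y-1,$ and negative ones on $X_3$ with sum $z-y+1\leq-n.$ Then $q(r)=(x,y,z)$ provided that $s_0=x+1+at.$ If this number were $\geq0$ or $\leq-N,$ we could make $I(r)$ equal to $X_3\cup X_4$ or to $X_3\cup X_4\cup X_0.$ Therefore
$$-N\leq x+at\leq-2.$$
We may take the marked coordinates in $X_2$ and $X_3$ to be $y-1$ and $-1.$ Then $t=y-2\geq0,$ so $x\leq-2-t=-y.$ We may also take them to be $0$ and $z-y+n.$ Then $t=z-y+n<0,$ so $x\geq-N-t\geq y-z-2N+2,$ because $n\leq N-2.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $S\subset\Z^3$ be the set of classes of an exceptional collection of line bundles. For distinct $p,p'\in S,$ at least one of $p-p'$ and $p'-p$ is immaculate.

A \emph{row} is a non-empty set of the form $S\cap(\Z\times\{(y,z)\}),$ and $(y,z)$ is its \emph{position}. Let $R,R'$ be rows, possibly equal. If the first coordinate of $p-p'$ lies in $[\alpha,\beta]$ for all $p\in R$ and $p'\in R',$ then the diameters of $R$ and $R'$ add up to at most $\beta-\alpha,$ so
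\begin{equation}\label{two_rows}
|R|+|R'|\leq\beta-\alpha+2.
\end{equation}
Put
$$B=k+2N,\qquad m=N+1,\qquad h=\lceil N/2\rceil,$$
so that $h\geq 2$ and $N\leq2h\leq m.$

\smallskip

\noindent{\it Step 1. All positions lie in a square $Q$ of $B\times B$ lattice points.}

Let $(x,y,z)$ be immaculate. Then $z<N,$ since for $z\geq0$ Lemma \ref{ineq}(i) gives
$$-N\leq\min(x,x+y-z)\leq\min(x,x+y)<-z.$$
Also $y<2N,$ since otherwise Lemma \ref{ineq}(ii) would give $2y\leq z+2N-2<3N.$ Applying these bounds to $K_Y-(x,y,z),$ where $K_Y=-(n+1,k,k+n),$ we get $y>-k-2N$ and $z>-k-n-N.$ So $|y|,|z|<B$ for the difference of any two points of $S,$ as required.

\smallskip

\noindent{\it Step 2. If a coset of $\Z\cdot(h,-h)$ in $\Z^2$ contains the positions of more than one row, then these rows have at most $m/2$ points in total.}

Take two of these rows $R,R',$ ordered so that their positions differ by $(g,-g)$ with $g$ a positive multiple of $h.$ Let $p\in R,$ $p'\in R'$ and $p-p'=(x,g,-g).$ The class $p'-p=(-x,-g,g)$ is not immaculate, since Lemma \ref{ineq}(i) would give $0<x\leq N-2g\leq0.$ So $p-p'$ is immaculate, and Lemma \ref{ineq}(ii) gives $2g-2N+2\leq x\leq-g.$ By \eqref{two_rows},
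$$|R|+|R'|\leq2N-3g.$$
The right-hand side is negative for $g\geq2h.$ Hence $g=h$ for any two of our rows. So there are just two of them, and they have at most $2N-3h\leq N/2$ points.

\smallskip

\noindent{\it Step 3. Any $w$ rows with the same coordinate $z$ have at most $\frac m2w+\frac{m^2+1}4$ points in total.}

First let $R,R'$ be rows whose positions differ by $(d,0),$ $d\geq0.$ Let $p\in R,$ $p'\in R'$ and $p-p'=(x,d,0).$ If $p'-p$ is immaculate, then $1-d\leq x\leq N-d$ by Lemma \ref{ineq}(i). If $p-p'$ is immaculate, then $-N\leq x<0$ by Lemma \ref{ineq}(i), and $d<N,$ since otherwise Lemma \ref{ineq}(ii) would give $2d\leq 2N-2.$ Thus $x\in[-N,N-d]$ when $d<N$ (also if $p=p'$), and $x\in[1-d,N-d]$ when $d\geq N.$ In both cases \eqref{two_rows} gives
\begin{equation}\label{pair}
|R|+|R'|\leq m+\max(m-d,0).
\end{equation}
Taking $R=R',$ we see in particular that a row has at most $m$ points.

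Now list the given rows $R_1,\dots,R_w$ by increasing $y,$ and write $w=2e+\delta$ with $\delta\in\{0,1\}.$ Pair $R_i$ with $R_{i+e+\delta}$ for $1\leq i\leq e.$ Paired rows are at distance at least $e+\delta,$ and $\delta$ rows are left over. By \eqref{pair}, the number of points is at most
$$(e+\delta)m+e\max(m-\delta-e,0)\leq\frac{(w+\delta)m}2+\frac{(m-\delta)^2}4=\frac m2w+\frac{m^2+\delta^2}4.$$

\smallskip

\noindent{\it Step 4. Summation.}

A coset of $\Z\cdot(h,-h)$ which meets $Q$ contains a point of $Q$ whose translate by $(h,-h)$ lies outside $Q.$ Such points lie in two strips of width $h$ along the sides of $Q.$ So at most $2hB\leq mB$ cosets meet $Q.$

Suppose that $u$ cosets contain the position of exactly one row, and $u'$ cosets contain more than one position. The rows of the second kind have at most $\frac m2u'$ points by Step 2. To the $u$ rows of the first kind we apply Step 3, once for each of the $B$ possible values of $z.$ Since $u+u'\leq mB,$ we conclude that
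$$|S|\leq\frac m2u'+\frac m2u+B\,\frac{m^2+1}4\leq B\,\frac{3m^2+1}4.$$
This is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{precise} and Theorem \ref{main}]
By Theorem \ref{bound} and \eqref{rank},
$$\frac{l(Y_{n,k,a})}{\rk K_0(Y_{n,k,a})}<\Bigl(1+\frac{2N}k\Bigr)\cdot\frac{3(N+1)^2+1}{4Nn}.$$
For fixed $a$ the second factor tends to $\frac34$ as $n\to\infty,$ so it is less than $c$ for large $n.$ For each such $n$ the first factor tends to $1$ as $k\to\infty.$ This proves 1).

For $n=16$ and $a=1,$ the bound of Theorem \ref{bound} is $271(k+36)$ and the rank is $307k+304.$ The former is smaller as soon as $36k>9452,$ which proves 2).

The dimension of $Y_{n,k,a}$ grows with $k,$ so 1) provides infinitely many pairwise non-isomorphic varieties. Finally, the classes of a full exceptional collection form a basis of $K_0(Y),$ so the case $c=1$ gives the last assertion of Theorem \ref{main}.
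\end{proof}

\begin{thebibliography}{ABKW}

\bibitem[ABKW]{ABKW} K.~Altmann, J.~Buczy\'nski, L.~Kastner, A.-L.~Winz, \emph{Immaculate line bundles on toric varieties}, arXiv:1808.09312.

\bibitem[Ba]{Ba} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, T\^ohoku Math. J. 43 (1991), 569--585.

\bibitem[BH]{BH} L.~Borisov, Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. 221 (2009), 277--301; arXiv:0801.2812.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Ef]{Ef} A.~I.~Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. London Math. Soc. 90 (2014), 350--372; arXiv:1010.3755. Our references and comparisons are to the 2010 arXiv text.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton Univ. Press, 1993.

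\bibitem[HP]{HP} L.~Hille, M.~Perling, \emph{A counterexample to King's conjecture}, Compos. Math. 142 (2006), 1507--1521.

\bibitem[Ki]{Ki} A.~King, \emph{Tilting bundles on some rational surfaces}, preprint, 1997.

\bibitem[LM]{LM} M.~Laso\'n, M.~Micha{\l}ek, \emph{On the full, strongly exceptional collections on toric varieties with Picard number three}, arXiv:1003.2047.

\bibitem[Mi]{Mi} M.~Micha{\l}ek, \emph{Family of counterexamples to King's conjecture}, arXiv:1009.0821.

\end{thebibliography}

\end{document}
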